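# Entrainment of force-coupled self-oscillators by parametric excitation: global thresholds and a selection rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite chain of identical Stuart–Landau oscillators pulling on a mass–spring load, with periodic modulation of the load stiffness or of the oscillator frequency. Earlier results on this problem are largely numerical. Near the critical stiffness we prove explicit thresholds that decide the fate of almost every initial state. A selection rule closes the 1:1 resonance for stiffness modulation, which explains its reported failure to synchronize the chain. The failure is not general: for a stiff load, a modulation of arbitrarily small relative depth entrains almost every state of a prescribed bounded set 1:1, uniformly in the length of the chain. We also prove the existence of attracting partially synchronized states, in which the total extension is locked to the drive while every oscillator runs faster.

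## I. Introduction

Muscle fibres consist of contractile units in series, and these units can oscillate spontaneously [1]. Insect flight muscle vibrates when it is attached to an inertial load [2]. In both cases the units feel a common tension, and the fibre moves as a whole only if they cooperate.

Vilfan and Duke [3] modelled such a fibre by Hopf oscillators coupled through the force of a damped load. They calculated the onset of collective oscillation and mapped synchronous, antisynchronous and asynchronous regimes numerically. Shchekinova [4] added parametric excitation. In her simulations, modulation of the oscillator frequency drove inhomogeneous states to 1:1 synchrony. Modulation of the stiffness did so at the 2:1 resonance, but at 1:1 it gave at most partial synchronization. She concluded that stiffness modulation cannot produce global 1:1 synchrony from an inhomogeneous state.

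Related phenomena occur for other couplings. A mean field and its constituents can have different frequencies [5], and Baibolatov et al. [6] showed that a force can lock the mean field of nonlinearly coupled phase oscillators without locking the individuals. Schmidt and Krischer [7] analysed clusters under a prescribed mean-field oscillation. Ashwin and Rodrigues [8] studied the Hopf normal form with permutation symmetry. Recent work gives global synchronization criteria [9] and exact reductions [10] for other Stuart–Landau ensembles. None of these treats a modulated inertial load, and we know of no global theorem for the model of [4].

In this paper we prove the following, for the full equations with finitely many oscillators.

1. Near the critical stiffness, almost every solution becomes antisynchronous or entrained, with sharp thresholds (Theorems 1 and 2).
2. In that range the negative conclusion of [4] has an exact cause, a selection rule (Theorem 3).
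3. For stiff loads that conclusion is false, at every positive oscillator gain (Theorem 4).
4. Attracting partial synchronization occurs for both kinds of modulation (Theorem 5).
5. An explicit inequality on the load decides whether weak frequency modulation can entrain an antisynchronous chain (Theorem 6).

Section II introduces the model and its amplitude equations. Section III treats stiffness modulation and Section IV frequency modulation. Section V discusses the scope of the results. The Appendix justifies the amplitude equations for all times and all initial states.

## II. Model equations

### A. The chain and its load

We scale the Landau coefficient to one and write $\langle\cdot\rangle$ for the mean over $N\ge2$ oscillators. With $Z=x+iy=\langle z\rangle$, the model of [3,4] is

$$\dot z_j=(\epsilon+i\tilde\omega)z_j-|z_j|^2z_j+f,\qquad f=-m(\ddot x+\nu\dot x+Kx),\tag{1}$$

$$K=k+\lambda_1\cos\Omega_et,\qquad \tilde\omega=\omega+\lambda_2\cos\Omega_et .$$

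Here $m,\nu,\omega>0$. In the notation of [4], $m=NM/\xi$ and $k=\Omega_0^2$. Put $c=1+m\nu$, $d_j=z_j-Z$ and $G=\langle|z|^2z\rangle$. Eliminating $f$ gives

$$\begin{aligned}m\ddot x+c\dot x+mKx&=\epsilon x-\tilde\omega y-\operatorname{Re}G,\\ \dot y&=\tilde\omega x+\epsilon y-\operatorname{Im}G,\\ \dot d_j&=(\epsilon+i\tilde\omega)d_j-|z_j|^2z_j+G.\end{aligned}\tag{2}$$

"Almost every" refers to Lebesgue measure on the $(2N+1)$-dimensional phase space. It cannot be replaced by "every", because the antisynchronous set $Z=f=0$, $|z_j|^2=\epsilon$ is invariant under any modulation.

**Lemma 1.** *If $\epsilon\le0$, then $z_j-z_l\to0$ for every solution. For any $\epsilon$, the quantities $d_j$ and $y_j=\operatorname{Im}z_j$ are bounded for $t\ge0$ in terms of $\epsilon$, $\max|\tilde\omega|$ and $\max_j|z_j(0)|$ alone. All solutions enter one bounded set, locally uniformly in the parameters.*

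*Proof.* The force is common to all units and real. Hence

$$\tfrac{d}{dt}|z_j-z_l|^2\le2\epsilon|z_j-z_l|^2-\tfrac12|z_j-z_l|^4,\qquad y_j\dot y_j\le\tfrac14\tilde\omega^2+\epsilon y_j^2-y_j^4.\tag{3}$$

This proves the first two claims and gives ultimate bounds independent of the initial state. Since $\langle d\rangle=0$, we have $\operatorname{Re}G=x^3+O(1+|x|)$. Therefore $m\ddot x+c\dot x+x^3=O(1+|x|)$. For small $\kappa>0$, the derivative of $\frac m2\dot x^2+\frac14x^4+\kappa x\dot x$ is then at most $C_1-C_2(\dot x^2+x^4)$ with $C_2>0$. ∎

The first inequality in (3) is a standard contraction estimate [11]. It justifies the reduction to one oscillator that was checked numerically in [4] for $\epsilon<0$.

### B. Amplitude equations

Define

$$\sigma=\sqrt c,\quad \Omega=\omega/\sigma,\quad k_c=\Omega^2,\quad w=m\Omega,\quad \Lambda=c+iw,$$

$$p=(3+2c+3c^2)/8,\qquad q=1+c .$$

Note that $\Omega<\omega$ and $q^2>p$. At the *critical point* $\epsilon=\lambda_1=\lambda_2=0$, $k=k_c$, the linearized mean field has eigenvalues $\pm i\Omega$ and $-c/m$. The deviations $d_j$ rotate at frequency $\omega$.

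Let $\theta$ be the response frequency and $\eta>0$ a small scale. The *near-critical range* consists of the parameters with $\epsilon,\ k-k_c,\ \theta-\Omega=O(\eta)$, in one of three cases:

- **S2:** $\Omega_e=2\theta$, $\lambda_1=O(\eta)$, $\lambda_2=0$;
- **S1:** $\Omega_e=\theta$, $\lambda_1=O(\sqrt\eta)$, $\lambda_2=0$;
- **F1:** $\Omega_e=\theta$, $\lambda_2=O(\sqrt\eta)$, $\lambda_1=0$.

Write the first two equations of (2) as their linear parts at the critical point plus right-hand sides $N_x,N_y$. Then $U=m\dot x+cx+i(wx+\sigma y)$ satisfies exactly

$$\dot U=i\Omega U+N_x+i\sigma N_y.\tag{4}$$

Let a subscript $n$ denote the coefficient of $e^{in\theta t}$. On the critical mode, $x_1=A/2$, $y_1=-i\sigma A/2$ and $U=\Lambda Ae^{i\theta t}$. The modulation contributes a term $\Sigma A+\Gamma\bar A$ to $(N_x+i\sigma N_y)_1$, which we compute in Sections III A and IV A. The scaled parameters $\hat\epsilon,\mu,\delta,\gamma$ are defined by

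$$\eta\hat\epsilon=\epsilon,\qquad \eta\gamma=|\Gamma|,\qquad \eta(\mu-i\delta)=\tfrac q2\epsilon-\tfrac m2(k-k_c)-i\Lambda(\theta-\Omega)+\Sigma.\tag{5}$$

The amplitude equations for $\zeta=(A,b)$, with $\langle b\rangle=0$, $I=|A|^2$ and $\rho=\langle|b|^2\rangle$, are

$$\begin{aligned}\Lambda A'&=(\mu-i\delta-pI-q\rho)A+\gamma\bar A,\\ b_j'&=(\hat\epsilon-qI-|b_j|^2)b_j+\langle|b|^2b\rangle .\end{aligned}\tag{6}$$

Primes denote derivatives in $\tau=\eta t$, and we abbreviate (6) as $\zeta'=\mathcal F(\zeta)$.

*Convention.* A statement for given scaled parameters holds, at fixed $N,m,\nu,\omega$, whenever $\eta$ is small enough and the scaled parameters are close enough to the given values. The symbol $o(1)$ refers to this limit and is uniform in time.

**Lemma 2.** *There are time-dependent coordinates $(\zeta,u)$ near the origin in which, up to a constant phase factor in $A$,*

$$Z=\sqrt\eta\,[\operatorname{Re}(Ae^{i\theta t})+i\sigma\operatorname{Im}(Ae^{i\theta t})+o(1)],\qquad d_j=\sqrt\eta\,[b_je^{i\int\tilde\omega\,dt}+o(1)].$$

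*Every solution of (2) eventually has $\zeta=O(1)$ and $u=O(\eta)$, with constants independent of the solution. In this region*

$$\zeta'=\mathcal F(\zeta)+\mathcal R_1,\qquad u'=-(s_u/\eta)u+\mathcal R_2,$$

*where $s_u\to c/m$, both $\mathcal R_1$ and $\partial_\zeta\mathcal R_1$ are $o(1)$, and $\partial_u\mathcal R_1$, $\mathcal R_2$ and $D\mathcal R_2$ are bounded.*

We call a solution *entrained* if it converges to a nonconstant solution of period $2\pi/\theta$ with $z_1=\dots=z_N$. We call it *antisynchronous* if eventually $|Z|/\sqrt\epsilon$ and $\big||z_j|/\sqrt\epsilon-1\big|$ stay below an arbitrarily small tolerance fixed in advance.

A compact set of equilibria of (6) is *uniformly unstable* if there is one number $s_0>0$ such that, at each of its points, $D\mathcal F$ has no eigenvalue with real part $s_0$ and has an eigenvalue with larger real part.

**Lemma 3.**

*(a) Suppose that the equilibria of (6) form finitely many disjoint compact sets, which can be ordered so that every other bounded entire solution runs from a higher set to a lower one. Then every solution of (2) eventually stays in a prescribed neighbourhood of one of these sets.*

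*(b) The solutions of (2) that eventually stay in a sufficiently small neighbourhood of a uniformly unstable set form a null set.*

*(c) Any neighbourhood of an asymptotically stable compact set of (6) traps an open set of solutions of (2).*

*(d) Solutions trapped near a hyperbolic sink $(A_*,0)$ with $A_*\ne0$ are entrained.*

Both lemmas are proved in the Appendix.

### C. Stationary states

For $b\neq0$ put $\hat b=b/\sqrt\rho$ and $\Phi=\langle|\hat b|^4\rangle\ge1$. Equation (6) gives

$$\rho'=2\rho(\hat\epsilon-qI-\Phi\rho),\qquad \hat b'=\rho\big(\Phi\hat b-|\hat b|^2\hat b+\langle|\hat b|^2\hat b\rangle\big),\qquad \Phi'=-4\langle|\hat b'|^2\rangle/\rho.\tag{7}$$

We call the equations for $(A,\rho)$ with $\Phi$ frozen the *reduced system*.

**Lemma 4.** *Let $\hat\epsilon=1$.*

*(a) $\Phi$ takes finitely many values on stationary shapes $\hat b$.*

*(b) If $(A_*,\rho_*)$ with $\rho_*>0$ is a hyperbolic sink of the reduced system for $\Phi=1$, then the set $\{A=A_*,\ |b_j|^2=\rho_*\}$ is asymptotically stable in (6).*

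*(c) Let $3\nmid N$. The equilibria with given $I$, $\rho>0$ and $\Phi$ form finitely many uniformly unstable sets if $\Phi>1$. The same holds for $\Phi=1$ if the reduced system has an eigenvalue with positive real part there.*

*Proof.* At an equilibrium, $(|b_j|^2-\alpha)b_j=\ell$, where $\alpha=\Phi\rho>0$ and $\ell=\langle|b|^2b\rangle$.

Suppose that $\ell\ne0$, and rotate $b$ so that $\ell>0$. The $b_j$ are real roots of $t^3-\alpha t-\ell$. The three roots have sum zero and sum of squares $2\alpha$. Together with $\langle b\rangle=0$, this determines them up to sign from their occupation numbers, unless all three numbers are $N/3$. In that case $\Phi=3/2$. So for $3\nmid N$ there are finitely many rotation orbits, each with constant spectrum.

Negative entries have $b_j^2<\alpha$ and positive entries have $b_j^2>\alpha$, so at least two entries are negative. Imaginary perturbations $ih_j$ decouple from $A$. They obey a symmetric linear equation with quadratic form $\sum(\alpha-b_j^2)h_j^2$ on $\sum h_j=0$. This form is positive on a vector supported on two negative entries, so each orbit is uniformly unstable.

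Suppose that $\ell=0$. Then $n_0$ entries vanish, the others have $|b_j|^2=\alpha$, and $\Phi=N/(N-n_0)$. The Jacobian splits into two blocks. One is the Jacobian of the reduced system, whose spectrum is constant on the set. The other acts on the perturbations $h$ orthogonal to $b$ and is symmetric, with form

$$\alpha\sum_{b_j=0}|h_j|^2-2\sum_{b_j\ne0}(\operatorname{Re}\bar b_jh_j)^2,\qquad \sum h_j=0 .$$

- If $n_0\ge2$, its largest eigenvalue is $\alpha$, with multiplicity exactly $2(n_0-1)$ at every point. By compactness there is a spectral gap just below $\alpha$.
- If $n_0=1$ and $3\nmid N$, then $N\ge4$. The form has at most two positive directions. It is positive when the vanishing entry is displaced by $h\neq0$ and all others by $-h/(N-1)$. There are thus exactly two positive eigenvalues, and a gap just above zero.
- If $n_0=0$, the form is nonpositive, and again there is a gap just above zero.

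This proves (a) and (c). By (7) and (a), if $\Phi$ starts close to $1$, it decreases to $1$ as long as $\rho$ stays away from zero. The reduced system is then a small and decaying perturbation of the one with $\Phi=1$, which proves (b). ∎

We record the spectra of the reduced system for $\hat\epsilon=1$ and $\Phi=1$. Put

$$r=\mu-pI-q\rho,\qquad D=w\delta-cr,\qquad R=\sqrt{\gamma^2-\delta^2}.$$

At the antisynchronous state $A=0$, $\rho=1$, the eigenvalues are $-2$ and the roots of

$$|\Lambda|^2s^2+2Ds+r^2+\delta^2-\gamma^2,\qquad r=\mu-q.\tag{8}$$

An equilibrium with $A\ne0$ has $r=\pm R$. For a perturbation $A(1+h_1+ih_2)$, $\rho+h_3$,

$$\Lambda(h_1+ih_2)'=2(\delta+ir)h_2-2pIh_1-qh_3,$$

and $h_3'=-2\rho(2qIh_1+h_3)$ when $\rho>0$. For an in-phase state ($b=0$), the eigenvalues are therefore $1-qI$ and the roots of

$$s(|\Lambda|^2s+2D)+2pI(cs-2r).\tag{9}$$

For a mixed state ($A\ne0$, $\rho>0$), the characteristic polynomial is $\sum_{n=0}^3a_ns^n$, with

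$$\begin{aligned}a_3&=|\Lambda|^2,& a_2&=2(\rho|\Lambda|^2+D+cpI),\\ a_1&=4\rho D-4I[pr+c\rho(q^2-p)],& a_0&=8rI\rho(q^2-p).\end{aligned}\tag{10}$$

## III. Periodic modulation of the stiffness

### A. Amplitude–frequency response

The modulation enters (4) through $N_x=-m\lambda_1x\cos\Omega_et$. In case S2 its first harmonic is $-m\lambda_1x_{-1}/2$, so

$$\Sigma=0,\qquad \Gamma=-m\lambda_1/4.\tag{11}$$

Case S1 is different. At $\epsilon=0$ the linearized equation $\dot y=\omega x$ forces $x_0=0$ for every solution that has the period of the drive. The positive harmonics therefore satisfy a closed, complex-linear recursion,

$$L(in\theta)x_n+\tfrac12m\lambda_1(x_{n-1}+x_{n+1})=0\quad(n\ge1),\qquad L(s)=ms^2+cs+mk+\omega^2/s.\tag{12}$$

The remaining mean-value equation only fixes $y_0=-m\lambda_1\operatorname{Re}x_1/\omega$. Multiplying all positive harmonics by $i$ gives a second real periodic solution.

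This is the **selection rule**: *at $\epsilon=0$, the linearized mean field never has a simple Floquet multiplier $+1$ over one drive period, whatever $k$, $\lambda_1$ and $\Omega_e$ are.* The mechanism is the one behind coexistence in Ince's equation [12].

At the critical point $L(2i\Omega)=\frac32i\Omega(c+2iw)$ and $x_2=-m\lambda_1A/[4L(2i\Omega)]$. Substitution into $(N_x)_1=-m\lambda_1(x_0+x_2)/2$ gives, in case S1,

$$\Sigma=\frac{m^2\lambda_1^2}{12i\Omega(c+2iw)},\qquad \Gamma=0.\tag{13}$$

### B. Entrainment of inhomogeneous states

The next two theorems use only (6), so they apply to both S2 and F1.

**Theorem 1.** *Let $\hat\epsilon=1$, $3\nmid N$, $\gamma>0$ and*

$$3|\Lambda|\,|\delta|\le c\gamma,\qquad \mu-R\ne p/q .$$

*(a) If $\mu+R<p/q$, almost every solution is antisynchronous.*

*(b) If $p/q<\mu+R<q$, almost every solution is antisynchronous or entrained, and each behaviour occurs on an open set.*

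*(c) If $\mu+R>q$, almost every solution is entrained.*

*The entrained motion has $|A|^2=(\mu+R)/p+o(1)$.*

*Proof.* We first construct a Lyapunov function. Write $A=e^{a+i\phi}$ and

$$V=\tfrac p2I^2+qI\rho+\tfrac12\langle|b|^4\rangle-\rho-\mu I-\gamma\operatorname{Re}A^2 .$$

Then $\Lambda A'=-\partial_{\bar A}V-i\delta A$, and so

$$V'=-2c|A'|^2-2\langle|b'|^2\rangle-2\delta I\phi'.$$

To control the last term, put $g=\delta+\gamma\sin2\phi$ and

$$W=V+\frac{\delta\gamma}{R^2}\,Ig\cos2\phi .$$

The added term is homogeneous of degree two in $A$, so $W$ is $C^1$. The identity $\gamma^2\cos^22\phi=R^2+g(\delta-\gamma\sin2\phi)$ yields

$$W'=-2c|A'|^2-2\langle|b'|^2\rangle+\frac{2\delta\gamma}{R^2}Ig\Big[a'\cos2\phi+\phi'\Big(\frac\delta\gamma-2\sin2\phi\Big)\Big].$$

The imaginary part of $\Lambda A'/A$ is $-g$, so $|g|\le|\Lambda||A'|/|A|$. With $\beta=|\delta|/\gamma\le c/(3|\Lambda|)\le1/3$, the last term of $W'$ is at most

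$$2|\Lambda|\frac{\beta(2+\beta)}{1-\beta^2}|A'|^2\le\frac{7c}4|A'|^2 .$$

Hence $W'\le-\frac c4|A'|^2-2\langle|b'|^2\rangle$.

At an equilibrium, $A=0$ or $pI+q\rho=\mu\pm R$. Also $\rho=0$ or $qI+\Phi\rho=1$. Because $\mu\pm R\neq p/q$, Lemma 4(a) leaves finitely many values of $(A,\rho,\Phi)$. Thus $W$ takes finitely many values on the equilibria, and Lemma 3(a) applies.

It remains to classify the equilibria. The hypothesis on $\delta$ implies $|w\delta|<cR$, so $D>0$ for $r\le-R$ and $D<0$ for $r\ge R$.

- The origin is unstable in $b$, and Lemma 4(c) covers all states with $\Phi>1$.
- A mixed state with $\Phi=1$ has $a_0<0$ if $r=-R$, and $a_1<0$ if $r=R$. In either case it has an eigenvalue with positive real part.
- By (9), an in-phase state with $r=R$ is a saddle. The two with $r=-R$ have $I=(\mu+R)/p$. They are sinks if $\mu+R>p/q$ and are unstable in $b$ if $\mu+R<p/q$.
- By (8), the antisynchronous state is a sink of the reduced system if $\mu+R<q$. It has an eigenvalue with positive real part if $\mu+R>q$.

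Lemma 4(b,c) and Lemma 3(b–d) complete the proof. ∎

For example, take S2 with $\Omega_e=2\Omega$. Up to $o(\epsilon)$, the threshold for almost global entrainment is

$$\lambda_1=2(k-k_c)+2q\epsilon/m .$$

A bistable strip of width $4(q-p/q)\epsilon/m$ lies directly below it.

If $3\mid N$, the same proof applies except near the equilibria with $\Phi=3/2$. These are linearly unstable, but we have not shown that the solutions trapped near them form a null set. The next result has no such restriction, and it replaces the bound on $\delta$ by linear instability and positive net damping.

**Theorem 2.** *Let $N\ge2$, $\hat\epsilon=0$, $\mu^2+\delta^2<\gamma^2$ and $c\mu<w\delta$. Then almost every solution is entrained.*

By our convention, this includes all sufficiently small positive values of $\epsilon/\eta$.

*Proof.* By (7), $\rho'\le-2\rho^2$, so bounded entire solutions have $b=0$. The remaining planar field has divergence $[2(c\mu-w\delta)-4cpI]/|\Lambda|^2<0$. It therefore has no cycles or homoclinic loops. Its equilibria are a saddle at the origin and two sinks with $I=(\mu+R)/p$. By the Poincaré–Bendixson theorem, every other bounded entire solution joins the saddle to a sink. In the full system (6), the origin is uniformly unstable and the sinks have transverse eigenvalue $-qI<0$. Now apply Lemma 3. ∎

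### C. The 1:1 resonance near the critical stiffness

**Theorem 3.** *In case S1 let $\hat\epsilon=1$, and define $\mu_1$ by*

$$\epsilon\mu_1=\frac q2\epsilon-\frac m2(k-k_c)-\frac{m^3\lambda_1^2}{4(c^2+4w^2)} .$$

*If $\mu_1<q$, an open set of solutions is antisynchronous. If $\mu_1<p/q$ and $3\nmid N$, almost every solution is antisynchronous.*

The number $\mu_1$ does not depend on the drive frequency, and it decreases with $\lambda_1$. In this range, therefore, 1:1 stiffness modulation only strengthens the antisynchronous state.

*Proof.* By (5) and (13), $\gamma=0$ and $\mu-w\delta/c=\mu_1$. A uniformly rotating frame for $A$ replaces $\mu-i\delta$ by $\mu_1$ and preserves the estimates of Lemma 2. The first claim follows from (8), Lemma 4(b) and Lemma 3(c).

For the second claim, $V$ itself is a strict Lyapunov function with finitely many critical values. A mixed state with $\Phi=1$ would have $\mu_1=pI+q\rho>p/q$, so there is none. States with $b=0$ have $qI<1$ and are uniformly unstable. Lemma 4(c) and Lemma 3(a,b) finish the proof. ∎

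### D. The 1:1 resonance for a stiff load

The selection rule relies on the variable $y$ cancelling the mean displacement. With a stiff spring this cancellation is too slow to stop the resonance.

**Theorem 4.** *Fix any $\epsilon,\omega,m,\nu,R_0>0$, and any $H>0$ with*

$$\frac{\sqrt5}{24}H^2>\epsilon+\frac c{2m}.$$

*Let $k=\theta^2$, $\Omega_e=\theta$, $\lambda_1=Hk^{3/4}$ and $\lambda_2=0$. There is a $\theta_0$, independent of $N$, such that for $\theta\ge\theta_0$ almost every solution with $|z_j(0)|,|f(0)|\le R_0$ is entrained 1:1.*

The relative depth $h=\lambda_1/k=H/\sqrt\theta$ tends to zero as $\theta\to\infty$.

*Proof.* All constants below are independent of $N$ and $\theta$. Put $\beta=c/(2m)$ and $\chi_j=z_j-x$. Then $\langle\operatorname{Re}\chi\rangle=0$, and $\chi_j=O(1)$ by Lemma 1. The first equation of (2) becomes

$$\ddot x+2\beta\dot x+\theta^2(1+h\cos\theta t)x=-x^3/m+O(1+|x|).$$

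*Averaging.* Choose Floquet coordinates for the left side, with $x-i\dot x/\theta=\sqrt\theta\,[Ae^{i\theta t}+O(h|A|)]$. In units of $\sqrt\theta$, the neighbouring harmonics are $x_0=-\frac h2\operatorname{Re}A$ and $x_2=hA/12$ to leading order. The linear equation is

$$\dot A=-\beta A+\tfrac i2h\theta(x_0+x_2)+O(h|A|).$$

A change of $A$ of size $O(1/\theta)$ averages the cubic term. On bounded sets we obtain $\dot A=\mathcal F_s(A)+O(h)$, where

$$\mathcal F_s=-\beta A+i\partial_{\bar A}\mathcal H,\qquad \mathcal H=\frac\kappa2|A|^4-\frac{H^2}{12}|A|^2-\frac{H^2}8\operatorname{Re}A^2,\qquad \kappa=\frac3{8m}.$$

Along this planar flow $\dot{\mathcal H}=-2\beta\mathcal H-\beta\kappa|A|^4$, so high sublevel sets of $\mathcal H$ are trapping. The divergence is $-2\beta$. The origin is a saddle with eigenvalues $s_\pm=-\beta\pm\sqrt5H^2/24$, and $s_+>\epsilon$. The only other equilibria are $\pm A_*$, where

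$$\kappa|A_*|^2=H^2/12+\sqrt{H^4/64-\beta^2}.$$

Their Jacobian has determinant $4\kappa|A_*|^2(\kappa|A_*|^2-H^2/12)>0$, so they are sinks. The proof of Lemma 3(a) needs only a uniformly small remainder. As in Theorem 2, it shows that each solution eventually stays near $0$, $A_*$ or $-A_*$.

*Comparison of two solutions.* Denote differences by $\Delta$. We have $\Delta(|z_j|^2z_j)=S_j\Delta z_j$, where $S_j$ is the average of the real matrix $|z|^2\mathbb 1+2zz^T$ over the segment between the two values of $z_j$. Thus $S_j\ge0$. Moreover $S_j=S+O(1+\max|x|)$, where $S$ is diagonal and independent of $j$, and the maximum is over the two solutions.

Because $\langle\operatorname{Re}\Delta\chi\rangle=0$, the matrix $S$ does not couple $\Delta x$ to $\Delta\chi$. For the same reason, the common force drops out of the derivative of $\langle|\Delta\chi|^2\rangle$. Set $v=\langle|\Delta\chi|^2\rangle^{1/2}/\theta$ and $\alpha=\max|A|+\theta^{-1/2}$. Then

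$$\dot v\le(\epsilon-s(t))v+C\alpha|\Delta A|,\qquad \Delta\dot A=\Delta\mathcal F_s+O(h|\Delta A|+\alpha v),\tag{14}$$

where $s(t)\ge0$ is the least eigenvalue of all the $S_j$.

*The saddle.* Near $A=0$ the number $\alpha$ is small. Let $\Delta A_\pm$ be the components along the eigenvectors of the saddle. Since $s_+>\epsilon>0>s_-$, the cone $|\Delta A_+|\ge\max(|\Delta A_-|,v)$ is invariant under (14), and $\Delta A_+$ grows exponentially in it. Two distinct solutions that stay near the saddle therefore cannot differ only in $A_+$. By Fubini's theorem, such solutions form a null set.

*The sinks.* Within a small distance $r_0$ of $A_*$, and for large $\theta$,

$$s(t)\ge\theta\,[(\operatorname{Re}A_*e^{i\theta t})^2-Cr_0].$$

The integral of the oscillating part of this bound is $O(1)$. Multiplying $v$ by the exponential of that integral gives an equivalent quantity $\tilde v$ with

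$$\dot{\tilde v}\le-\tfrac14\theta|A_*|^2\tilde v+C|\Delta A|.$$

In a norm adapted to the sink, $\|\Delta A\|+\theta^{-1/2}\tilde v$ then decays exponentially.

Compare a trapped solution with its translate by $2\pi/\theta$. This shows that it converges to a periodic solution. Comparing it with its permutations shows that $z_j-z_l\to0$. The same argument applies at $-A_*$. ∎

### E. Partial synchronization

We call a solution *partially synchronized* if $\arg Z-\theta t$ stays bounded, while for every $j$ all limit points of $\arg z_j(t)/t$ lie within $O(\epsilon)$ of $\omega$. Since $\omega>\Omega$, each oscillator is then faster than the locked mean field.

**Theorem 5.** *Let $N\ge2$.*

*(a) In case S2 or F1, let $\hat\epsilon=1$ and $|\delta|<\gamma$. Put*

$$r=R,\qquad I=\frac{q+R-\mu}{q^2-p},\qquad \rho=1-qI .$$

*Suppose that $\rho>cI>0$, and that the coefficients (10) satisfy $a_1>0$ and $a_1a_2>a_0a_3$. Then an open set of solutions is partially synchronized. These conditions hold whenever $w\delta>cR$ and $\mu$ is slightly below $q+R$.*

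*(b) Let $2\sigma$ be non-integer and $\lambda_2=0$. For each sufficiently small $\lambda_1>0$ and all $0<\epsilon<\epsilon_0(\lambda_1)$, there is an open set of pairs $(k,\Omega_e)$ for which an open set of solutions is partially synchronized with $\theta=\Omega_e$.*

*Proof.* (a) The stated values define a mixed equilibrium. The condition $a_1>0$ forces $D>0$ and hence $a_2>0$. Also $a_0>0$. By the Routh–Hurwitz criterion, the equilibrium is a sink of the reduced system. Lemmas 4(b) and 3(c) give an open set of trapped solutions.

On these solutions $Z$ follows an ellipse with period $2\pi/\theta$, so $\arg Z-\theta t$ is bounded. The inequality $\rho>cI$ gives $|d_j|>|Z|$. Hence $z_j$ winds as $d_j$ does, at the rate $\omega+O(\epsilon)$. Finally, as $I\to0^+$ with $D>0$, we have $a_0\to0^+$ while $a_1$ and $a_2$ have positive limits. This proves the last claim.

(b) Here the locking comes from a term of order $\epsilon\lambda_1^2$, so we fix $\lambda_1$ first. Solving (12) for $n\ge2$ leaves one complex equation, $L(i\theta)+O(\lambda_1^2)=0$. At the critical point $\partial_kL=m$ and $\partial_\theta L(i\theta)=2i\Lambda$, and these are independent over $\mathbb R$. The implicit function theorem gives $(k_*,\theta_*)$ near $(k_c,\Omega)$ with a two-dimensional space of periodic solutions at $\epsilon=0$.

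Take $\eta=\epsilon$ and $(k,\theta)=(k_*,\theta_*)+\eta(\hat k,\hat\theta)$. For small $\lambda_1$ we have $2\omega\notin\theta_*\mathbb Z$, so Steps 1 and 2 of the Appendix apply at this base point. They give the second equation of (6), with $qI$ replaced by a quadratic form $\mathcal K(A)$, together with

$$A'=\mathcal JA-\mathcal C(A)-(\rho-1)\mathcal EA .$$

Here $\mathcal C$ is cubic and $\mathcal E$ is real-linear. As $\lambda_1\to0$, we have $\mathcal K\to qI$, $\mathcal C\to pIA/\Lambda$ and $\mathcal E\to q/\Lambda$.

The averaged force $-G$ contains the term $-2\rho Z$. At $\rho=1$ this changes the gain from $\eta$ to $-\eta$. Thus $\mathcal J$ is the derivative of the Floquet matrix in the direction $(\epsilon,k,\theta)=(-1,\hat k,\hat\theta)$.

To compute $\mathcal J$, use $\dot y_0=\omega x_0-\eta y_0$ and $y_0=-m\lambda_1\operatorname{Re}A/(2\omega)+O(\eta)$. They give

$$x_0=-\eta\,\frac{m\lambda_1}{2\omega^2}\operatorname{Re}(A+\mathcal JA)+O(\eta^2).$$

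Eliminating the harmonics $n\ge2$ produces only complex multiples of $A$ and of $\mathcal JA$. The first harmonic equation therefore reads

$$\Lambda_*\mathcal JA-2\gamma_*\operatorname{Re}(\mathcal JA)=\gamma_*[(r-i\delta)A+\bar A],\qquad \gamma_*=\frac{m^2\lambda_1^2}{8\omega^2}.$$

Here $\Lambda_*=\Lambda+O(\lambda_1^2)$, and $r-i\delta$ can be given any complex value by the choice of $(\hat k,\hat\theta)$.

Choose $r^2+\delta^2=1$ with $0<cr<w\delta$. For small $\lambda_1$, the matrix $\mathcal J$ then has one negative and one zero eigenvalue, and the zero eigenvalue crosses transversally as $r$ varies. Let $\mathbf e$ and $\mathbf l$ be right and left null vectors, with $|\mathbf e|=\mathbf l\cdot\mathbf e=1$.

The reduced system is odd in $A$. On its centre manifold, $A=a\mathbf e+O(a^3)$ and $\rho=1-\mathcal K(\mathbf e)a^2+O(a^4)$. The coefficient of $a^3$ is

$$\mathbf l\cdot[\mathcal K(\mathbf e)\mathcal E\mathbf e-\mathcal C(\mathbf e)]\ \longrightarrow\ (q^2-p)\,\mathbf l\cdot\Lambda^{-1}\mathbf e=-\frac{(q^2-p)\,r}{w\delta-cr}<0\qquad(\lambda_1\to0).$$

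The equality follows by differentiating the zero root of (8) with respect to $r$. The pitchfork bifurcation is therefore supercritical [13]. It gives a hyperbolic sink with small $A\ne0$ and $\rho$ close to $1$. The argument of part (a) now applies. ∎

## IV. Periodic modulation of the oscillator frequency

### A. Amplitude–frequency response

In case F1, $N_x=-\lambda_2y\cos\theta t$ and $N_y=\lambda_2x\cos\theta t$. The mean-value equations now give

$$x_0=-\frac{\lambda_2}{4\omega}(A+\bar A),\qquad y_0=\frac{\lambda_2}{4\omega}\Big[\frac w\sigma(A+\bar A)+i\sigma(A-\bar A)\Big].$$

The mean displacement does not vanish, so the selection rule does not apply. With $E=\lambda_2A/(4\Omega)$, the second harmonics satisfy

$$(2ic-3w)x_2+\sigma y_2=i\sigma E,\qquad 2iy_2-\sigma x_2=E .$$

Hence $x_2=\sigma E/(c+2iw)$ and $y_2=-i\Lambda E/(c+2iw)$. Substitution into $\frac12\lambda_2[i\sigma(x_0+x_2)-y_0-y_2]$ yields

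$$\Sigma=\frac{m\lambda_2^2\,\bar\Lambda}{4c(c+2iw)},\qquad \Gamma=-\frac{m\lambda_2^2}{8c}.\tag{15}$$

With these values, Theorems 1, 2 and 5(a) hold for frequency modulation.

### B. Entrainment of inhomogeneous states

Whether the modulation can overcome a stable antisynchronous state depends on the load through

$$\mathcal G=2c(c^2-5w^2)+|\Lambda|(c^2+4w^2).$$

**Theorem 6.** *Consider case F1 with $N\ge2$.*

*(a) Let $\mathcal G\le0$ and $\hat\epsilon=1$. If the antisynchronous state is a sink of the reduced system without modulation, then an open set of solutions is antisynchronous at every amplitude and detuning in the near-critical range.*

*(b) Let $\mathcal G>0$. For every sufficiently small $\lambda_2>0$ there are $k>k_c$, $\epsilon>0$ and $\Omega_e$ with the following property. Without modulation an open set of solutions is antisynchronous, and with it almost every solution is entrained 1:1.*

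*Proof.* The roots of (8) are

$$\operatorname{Re}\alpha\pm\sqrt{\gamma^2/|\Lambda|^2-(\operatorname{Im}\alpha)^2},\qquad \alpha=(r-i\delta)/\Lambda .$$

The detuning changes only $\operatorname{Im}\alpha$. The modulation raises the upper bound $\operatorname{Re}\alpha+\gamma/|\Lambda|$ on their real parts by

$$\frac1\eta\Big(\operatorname{Re}\frac\Sigma\Lambda+\frac{|\Gamma|}{|\Lambda|}\Big)=\frac{m\lambda_2^2\,\mathcal G}{8\eta c|\Lambda|^2(c^2+4w^2)}.$$

If $\mathcal G\le0$, the sink persists. Lemmas 4(b) and 3(c) then give (a).

If $\mathcal G>0$, take $\eta=\lambda_2^2$ and $\hat\epsilon=0$. We can choose $k-k_c>0$ and $\theta-\Omega$, both $O(\eta)$, so that $(\mu-i\delta)/\Lambda$ is real and lies in $(-\gamma/|\Lambda|,0)$. Theorem 2 gives almost global entrainment for a sufficiently small fixed $\epsilon/\eta>0$. Without modulation, $k>k_c$ implies $\mu_1<q$, and Theorem 3 with $\lambda_1=0$ gives the antisynchronous solutions. ∎

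## V. Discussion

The outcome of parametric excitation depends on the load as well as on the modulated parameter. Near the critical stiffness, a stable antisynchronous state can always be overcome by stiffness modulation at 2:1, and never by weak stiffness modulation at 1:1. Weak frequency modulation at 1:1 can overcome it exactly when $\mathcal G>0$. For a stiff load, 1:1 stiffness modulation succeeds at every gain $\epsilon>0$. The impossibility inferred in [4] is thus correct near the critical stiffness and false in general.

Partial synchronization has an explicit mechanism. Since $q^2>p$, the collective and internal modes compete, and their mixed state is unstable without forcing. A detuned drive with $w\delta>cR$ reverses the effect of the nonlinearity on the collective growth rate, and this stabilizes the mixed state.

The results are asymptotic, and we do not give numerical values for the smallness of $\eta$ or for $\theta_0$. Among the theorems, only Theorem 4 is claimed to be uniform in $N$. We do not claim that the particular simulation parameters of [4] lie in the ranges covered. The load used there ($m=3.2$, $\nu=0.2$, $\omega=1$) has $\mathcal G<0$, so the 1:1 plateau reported at $\lambda_2=\omega/2$ is not explained by the weak-modulation theory. The global dynamics at larger detuning with $\hat\epsilon=1$, and the null-set property in Theorems 1 and 3 for $3\mid N$, remain open.

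## Appendix

The tools are averaging [13], Morse decompositions [14], and the invariant-cone method of stable manifold theory.

### Proof of Lemma 2

*Step 1: linear coordinates.* Consider the monodromy matrix of the linearized mean field over the time $2\pi/\theta$. At the critical point it is the identity on a plane and has one further multiplier in $(0,1)$. For nearby parameters, Floquet theory gives periodic coordinates, smooth in the parameters, in which $\dot A=\mathcal MA$ and $\dot u=-s_uu$. We normalize them by $x_1=A/2$ on $u=0$.

The first harmonic of (4) gives

$$\Lambda\mathcal MA=\eta(\mu-i\delta)A+\Gamma\bar A+o(\eta)|A|.$$

Indeed, $(\epsilon x+i\sigma\epsilon y)_1=q\epsilon A/2$ and $(-m(k-k_c)x)_1=-m(k-k_c)A/2$ to leading order. In the 1:1 cases, the harmonics $0$ and $2$ are of first order in the modulation amplitude, and the terms omitted in (13) and (15) are $O(\eta^{3/2})$. A constant rotation of $A$ makes $\Gamma$ nonnegative.

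*Step 2: cubic terms.* Scale $A$ and $u$ by $\sqrt\eta$, and put $d_j=\sqrt\eta\,b_je^{i\psi}$ with $\psi=\int\tilde\omega\,dt$. The nonlinear terms are $\eta$ times cubic polynomials, whose coefficients depend periodically on $\theta t$ and $\psi$ and converge to those at the critical point. Expand

$$|z_j|^2z_j=|Z|^2Z+2|Z|^2d_j+Z^2\bar d_j+2Z|d_j|^2+\bar Zd_j^2+|d_j|^2d_j .$$

At $u=0$, the limiting equations contain factors $e^{i(n_1\theta t+n_2\psi)}$ with $n_2=0$ or $|n_2|\ge|n_1|$. Since $\omega>\Omega$, the frequency $n_1\Omega+n_2\omega$ vanishes only for $n_1=n_2=0$.

In scaled variables, the non-oscillating terms are as follows. In (4), $|Z|^2Z$ contributes $pIA$, because the mean of $(\cos^2\vartheta+c\sin^2\vartheta)^2$ is $p$. The term $2\rho Z$ contributes $q\rho A$. In the equation for $b_j$, the mean of $2|Z|^2$ is $qI$, and $|d_j|^2d_j$ survives with its ensemble mean subtracted. These are the cubic terms of (6).

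Each oscillating term $P(\zeta)e^{i(n_1\theta t+n_2\psi)}$ is removed by subtracting

$$\frac{\eta P(\zeta)e^{i(n_1\theta t+n_2\psi)}}{i(n_1\Omega+n_2\omega)}$$

from $\zeta$. The remaining terms have the stated bounds on bounded sets. The equation for $u$ gives $u=O(\eta)$ eventually.

At the base point of Theorem 5(b), all $n_1$ occur, with rapidly decreasing coefficients, and $|n_2|\le2$. The condition $2\omega\notin\theta_*\mathbb Z$ bounds the divisors away from zero. The same construction therefore works there.

*Step 3: all solutions enter this region.* Let $\mathsf r$ be the supremum of the norms of all bounded entire solutions of (2). By Lemma 1 it is locally uniformly bounded, and every solution eventually has norm at most $\mathsf r+\sqrt\eta$.

At the critical point, a bounded entire solution has $d_j=0$ by (3). For such a solution, (4) and $\dot y=\omega x-|Z|^2y$ give

$$\frac d{dt}\Big(\frac12|U|^2+\frac m4|Z|^4\Big)=-(c+my^2)|Z|^4 .$$

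Both of its limit sets are therefore the origin, and by monotonicity the solution vanishes. Compactness now shows that $\mathsf r\to0$ as the parameters approach the critical point.

Suppose that $\mathsf r^2/\eta\to\infty$ along a sequence of parameters. Apply Steps 1 and 2 with $\mathsf r^2$ in place of $\eta$. After time translations, a subsequence of entire solutions of nearly maximal norm converges to a nonzero bounded entire solution of (6) with $\hat\epsilon=\mu=\delta=\gamma=0$. For that system $(I+\rho)'\le-C(I+\rho)^2$ with $C>0$, so no such solution exists. Hence $\mathsf r=O(\sqrt\eta)$. ∎

### Proof of Lemma 3

(a) System (6) is dissipative, and the given sets form a Morse decomposition of its attractor. Such a decomposition is realized by finitely many nested compact regions, on whose boundaries the field points strictly inward [14,15]. The largest region can be chosen to contain any given compact set. Each Morse set is the maximal invariant set in the closed layer between two consecutive regions.

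These regions remain forward invariant under uniformly small perturbations, so each solution eventually stays in one layer. Suppose that, for arbitrarily small perturbations, some such solution left the prescribed neighbourhood at arbitrarily late times. A limit of time translates would be an entire solution of (6) in that layer but outside its Morse set, which is impossible.

(b) On a neighbourhood of the set, $J=D\mathcal F-s_0$ is hyperbolic. Solving the Lyapunov equation on its stable and unstable subspaces gives a smooth symmetric matrix $Q(\zeta)$ with $QJ+J^TQ\ge\mathbb 1$ and with at least one positive direction.

For two trapped solutions, put $X=\zeta_1-\zeta_2$ and

$$\mathcal Q=X^TQ(\zeta_1)X-(u_1-u_2)^2 .$$

Choose a small $r_0>0$, then a neighbourhood on which $|\mathcal F|\ll r_0$, and then $\eta$. While $|X|\le r_0$, Lemma 2 gives $\mathcal Q'\ge2s_0\mathcal Q$. Here the variation of $Q$ is small because $\zeta_1'$ is small, and the terms linear in $u_1-u_2$ are absorbed by the rate $s_u/\eta$.

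Suppose that $\mathcal Q>0$ and $|X|<r_0$ initially. Then $|X|$ reaches $r_0$ with $X^TQX>0$. At that time $2X^TQ\,D\mathcal F\,X\ge|X|^2$, and hence

$$|\mathcal F(\zeta_1)-\mathcal F(\zeta_2)|\ge r_0/(4\|Q\|).$$

This contradicts the choice of neighbourhood. Locally, each line parallel to a fixed positive direction of $Q$ therefore contains at most one state that is trapped from a given time onward. These states form a closed set if the neighbourhood is closed, and this set is null by Fubini's theorem. Taking preimages under the flow and a countable union over entry times proves (b).

(c) An asymptotically stable compact set has arbitrarily small neighbourhoods on whose boundaries the field points strictly inward [15]. Together with $|u|<C\eta$ for a suitable $C$, they define forward-invariant open sets for (2).

(d) Near the sink, choose $Q>0$ with $Q\,D\mathcal F+D\mathcal F^TQ\le-\mathbb 1$. By Lemma 2, $X^TQX+(u_1-u_2)^2$ decays exponentially for any two trapped solutions. The translate of a trapped solution by $2\pi/\theta$ is again a solution trapped near $(A_*,0)$, and so is each permutation of it. The first comparison shows convergence to a periodic solution, and the second shows that this solution is in phase. It is nonconstant because $A_*\ne0$. ∎
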